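\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{fact}[tm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\swapnumbers
\newtheorem{clm}{Claim}

\newcommand{\Mm}{\mathscr M}
\newcommand{\Ff}{\mathscr F}
\newcommand{\Fh}{\widehat{\mathscr F}}
\newcommand{\Gg}{\mathscr G}
\newcommand{\Dd}{\mathscr D}
\newcommand{\Ee}{\mathscr E}
\newcommand{\Xx}{\mathscr X}
\newcommand{\Tt}{\mathcal T}
\newcommand{\pow}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Coll}{\mathrm{Col}}
\newcommand{\rg}{\mathrm{rg}}
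\newcommand{\crit}{\mathrm{cr}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\ito}{\dashrightarrow}

\title{A short analysis of the local mantles of $L[x]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $M_1^\#$ is fully iterable and $x$ is a real of high Turing degree. Schlutzenberg proved that two local mantles of $L[x]$ are fully iterable strategy mice with a Woodin cardinal: the $\eta$-mantle, for a limit cardinal $\eta$ of uncountable cofinality, and the intersection of the $\eta$-cc grounds, for an uncountable regular $\eta$ up to the least Mahlo.

We give a simpler proof, which treats both models together. It also shows that the Woodin cardinal of the second model is $(\eta^{++})^{L[x]}$ without any determinacy hypothesis, and that $\eta$ may be any uncountable regular cardinal of $L[x]$ which is not weakly compact there.
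\end{abstract}

\section{Introduction}

The prerequisites for this paper are the inner model theory of \cite{outline} and the vocabulary of set-theoretic geology \cite{stgeol}. The analysis of $\HOD^{L[x,G]}$ is not assumed.

By work of Usuba \cite{ddg}, \cite{extendible}, the mantle satisfies $\ZFC$, and the $\eta$-mantle satisfies ZF when $\eta$ is a strong limit cardinal. Choice in the $\eta$-mantle is more delicate. Schindler proved it for measurable $\eta$, whereas Lietz found a model in which it fails at a Mahlo $\eta$; see \cite{choice} for both results. Fuchs and Schindler \cite{vm0} computed the full mantle of $L[x]$ for $x$ of high degree, and it has no Woodin cardinal. Schlutzenberg \cite{local} then showed that two local mantles of $L[x]$ do have one, by identifying them with models of the kind Woodin had found in $\HOD^{L[x,G]}$ \cite{hod}. Our purpose is to prove his theorems more simply.

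\begin{dfn}
Let $W$ be a ground of $V$ via $\PP\in W$. We call $W$ a \emph{${<\eta}$-ground} if $\PP$ can be chosen of size ${<\eta}$, \emph{internally $\eta$-cc} if $\PP$ can be chosen $\eta$-cc in $W$, and \emph{externally $\eta$-cc} if $\PP$ can be chosen $\eta$-cc in $V$. The intersections of these three families are $\Mm_\eta$, $\Mm^{\mathrm{int}}_\eta$ and $\Mm^{\mathrm{ext}}_\eta$ respectively.
\end{dfn}

Here is the form of the result which does not mention mice.

\begin{tm}\label{tm:coarse}
Suppose that some Woodin cardinal has a measurable above it. For a cone of reals $x$, the following hold in $L[x]$.
\begin{enumerate}
\item If $\eta$ is a limit cardinal of uncountable cofinality, put $H=\Mm_\eta$ and $\delta=\eta^+$. Then $H$ satisfies $\ZFC+\GCH$, its least measurable is $\eta$, its only Woodin is $\delta$, and it is an internally $\delta$-cc ground via a forcing $\sub\delta$.
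\item If $\eta>\om$ is regular and not weakly compact, then $\Mm^{\mathrm{int}}_\eta=\Mm^{\mathrm{ext}}_\eta$, and the conclusions of part 1 hold with this model as $H$ and $\delta=\eta^{++}$.
\item For $\eta$ as in part 2, every internally $\eta$-cc ground $W$ is one via a forcing $\sub\eta$. Moreover $L[A]\sub L[B]=W$ for some $A,B\sub\eta$, where $L[A]$ is an externally $\eta$-cc ground via a forcing $\sub\eta$.
\end{enumerate}
\end{tm}

By an \emph{iterate} we mean a non-dropping iterate of $M_1$, and $\delta^P$ is the Woodin cardinal of an iterate $P$. Given $x$, let $\Ff_{<\eta}$ consist of the iterates $P\sub L[x]$ with $\delta^P<\eta$, and define $\Ff_{\leq\eta}$ similarly. For either system, $M_\infty$ denotes the direct limit, $\delta_\infty$ its Woodin cardinal, and $\Sigma_\infty$ the fragment of its strategy specified in \S\ref{sec:limit}.

\begin{tm}\label{tm:small}
Suppose that $M_1^\#$ exists and is fully iterable. Let $x$ be a real, and let $\eta$ be a limit cardinal of uncountable cofinality in $L[x]$ with $\Ff_{<\eta}\neq\emptyset$. Let $G$ be $L[x]$-generic for $\Coll(\om,{<\eta})$ and put $\RR^+=\bigcup_{\alpha<\eta}\RR\cap L[x,G\rest\alpha]$. Then $\Ff_{<\eta}$ is directed and
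\[ \Mm_\eta^{L[x]}=\HOD^{L(\RR^+)}=M_\infty[\Sigma_\infty]. \]
This model is fully iterable, and satisfies $\ZFC+\GCH$ with least measurable $\eta$ and unique Woodin $\delta_\infty=(\eta^+)^{L[x]}$. It is an internally $\delta_\infty$-cc ground of $L[x]$ via a forcing $\sub\delta_\infty$.
\end{tm}

\begin{tm}\label{tm:cc}
Suppose that $M_1^\#$ exists and is fully iterable. Let $x$ be a real, and let $\eta>\om$ be regular and not weakly compact in $L[x]$, with $\Ff_{\leq\eta}\neq\emptyset$. Then $\Ff_{\leq\eta}$ is directed and
\[ (\Mm^{\mathrm{int}}_\eta)^{L[x]}=(\Mm^{\mathrm{ext}}_\eta)^{L[x]}=M_\infty[\Sigma_\infty]. \]
This model has the properties listed in Theorem \ref{tm:small}, except that $\delta_\infty=(\eta^{++})^{L[x]}$.
\end{tm}

These are the three local mantle theorems of \cite{local}, with two improvements. In that paper the regular cardinal $\eta$ is at most the least Mahlo of $L[x]$, and the equation $\delta_\infty=\eta^{++}$ is obtained from a form of Turing determinacy.

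The proof is simpler than that of \cite{local} in four respects.
\begin{enumerate}[label=--]
\item A bounded part of an iteration map can be read off a single node of the tree (Lemma \ref{lem:node}). This replaces $s$-iterability and the search for branches in collapse extensions. The direct limit is analysed without Silver indiscernibles, so there are no cases according to the position of $\eta$ among them.
\item Boolean-valued comparison and genericity iteration are performed separately, and one elementary hull shows that both terminate (Lemma \ref{lem:comp}). The same lemma yields iterates whose Woodin is exactly $\eta$, using the ordinary extender algebra.
\item To bound the mantle from above, we use only the limit theory of an $\om$-chain of iterates. No strategy mouse is built from the chain, and no embeddings are lifted to one.
\item The inequality $\delta_\infty>\eta^+$ comes from a boundedness argument a few lines long.
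\end{enumerate}
We also include a proof of iterability, for which \cite{local} refers to the literature.

Much of the plan is inherited. The direct limit and the map $*$ are Woodin's \cite{hod}. Applying Bukovsk\'y's theorem to sets of possible values is an idea from the work on Varsovian models \cite{vm1}, \cite{vm2}. Lemma \ref{lem:node} isolates the computation behind the Martin--Steel branch uniqueness theorem \cite{trees}. From \cite{local} we take the use of Boolean-valued comparison in $\eta$-cc grounds (there credited to Steel and Schlutzenberg), the device of steering critical points into a given set, the statement of Lemma \ref{lem:grounds}, the appeal to \cite{hkp} for Woodinness, and the uniformly definable $\om$-chain which moves a given set. Our boundedness argument is adapted from Steel's argument in that paper. No result of \cite{local} is used without proof.

\section{Background: Iterates of $M_1$}\label{sec:background}

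Until the proof of Theorem \ref{tm:coarse}, we assume that $M_1^\#$ exists and is fully iterable. Premice are Mitchell--Steel indexed, $M|\zeta$ is the level of height $\zeta$, and $M||\zeta$ is its passive version.

A \emph{candidate} is a proper class $1$-small premouse $P$ with a Woodin cardinal $\delta^P$. No active level of a $1$-small premouse has a Woodin cardinal. So $P=L[P|\delta^P]$, and we identify $P$ with $P|\delta^P$ when we speak of sets or models containing $P$.

A normal tree $\Tt$ of limit length is \emph{maximal} if $L[M(\Tt)]$ is a premouse in which $\delta(\Tt)$ is Woodin, and \emph{short} otherwise. For short $\Tt$, the Q-structure is a level of $L[M(\Tt)]$, and it determines at most one cofinal branch. A normal tree is \emph{guided} if all its proper limit segments are short and it follows these branches. A candidate is \emph{short-tree-iterable} if guided trees on it can always be continued, with wellfounded models, until they become maximal. Write $P\ito Q$, and say that $Q$ is \emph{above} $P$, if there is a guided tree $\Tt_{PQ}$ on $P$ which either has non-dropping last model $Q$, or is maximal with $Q=L[M(\Tt_{PQ})]$.

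\begin{fact}\label{fact:iterates}
Let $P$ be an iterate.
\begin{enumerate}
\item The strategy of $P$ chooses the unique cofinal wellfounded branch, and $M_1^\#$ stays fully iterable in set-generic extensions. In every inner model containing it, $P$ is short-tree-iterable. If $P\ito Q$, then $Q$ is an iterate, $\Tt_{PQ}$ lies in every inner model containing $P$ and $Q$, and the iteration map $i_{PQ}$ is continuous at $\delta^P$.
\item The last model of a non-dropping stack on $P$ is also the last model of a normal tree on $P$, with the same iteration map.
\end{enumerate}
\end{fact}

Part 1 is standard \cite{outline}, \cite{hod}. Part 2 is full normalization \cite[Theorem 1.1]{fullnorm}, which is used in \cite{local} as well. It implies that $\ito$ is transitive on iterates and that the maps $i_{PQ}$ commute. It also implies that the direct limit $N$ of a directed set $\Ee$ of iterates is an iterate above each $P\in\Ee$, with direct limit map $i_{PN}$. (Pass to an extension where $\Ee$ is countable, and take a cofinal chain.)

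A \emph{tail} of $\Ee$ is a subset containing everything in $\Ee$ above some element. Every ordinal $a$ is \emph{stable} on a tail, meaning that $i_{QR}(a)=a$ for all $Q\ito R$ in that tail: take the tail above a $P$ for which $i_{PN}(a)$ is least.

View each ordinal $a$ as the code of a triple $(\theta,\varphi,\vec\alpha)$, and put
\[ \tau_a^Q=\{y\in Q|\theta \mid Q|\theta\models\varphi(y,\vec\alpha)\}. \]
Sets $y_Q\in Q$, indexed by a set of candidates, are \emph{uniformly defined} if one formula with one tuple of ordinal parameters defines $y_Q$ over each $Q$. By reflection there is then an $a$ with $y_Q=\tau_a^Q$ for all these $Q$. In particular $i_{QR}(y_Q)=y_R$ whenever the parameters are not moved.

\begin{fact}\label{fact:cofinal}
Given a set of iteration maps, call an ordinal \emph{fixed} if none of them moves it. For every iterate $P$, the ordinals $\tau_a^P<\delta^P$ with $a$ fixed are cofinal in $\delta^P$.
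\end{fact}
\begin{proof}
The fixed ordinals are closed under coding and include all strong limit cardinals of large enough cofinality. Let $\gamma$ be the supremum in question. As $\delta^P$ is regular in $P$, the hull of $\gamma$ and the fixed ordinals meets $\delta^P$ in $\gamma$. It collapses to $L[P|\gamma]$, in which $\gamma$ is Woodin. By $1$-smallness, $\gamma=\delta^P$.
\end{proof}

An extender $E$ on the sequence of $P$ is \emph{eligible} if $\nu(E)$ is a $P$-cardinal. Let $\BB^P$ be the extender algebra of $P$ with $\delta^P$ generators \cite[\S7.2]{outline}. Its axioms are the formulas
\[ \bigvee\vec\varphi\ \leftrightarrow\ \bigvee i_E(\vec\varphi)\rest\lambda, \]
where $E$ is eligible, $\kappa=\crit(E)\leq\lambda$, $\vec\varphi\in P$ is a $\kappa$-sequence of formulas from $P|\kappa$, and $i_E(\vec\varphi)\rest\lambda\in P|\nu(E)$. We write $\dot x$ for the generic subset of $\delta^P$.

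\begin{fact}\label{fact:ea}
Eligible extenders witness that $\delta^P$ is Woodin. The algebra $\BB^P$ is $\delta^P$-cc and of size $\delta^P$ in $P$, and every subset of $\delta^P$ satisfying its axioms is $P$-generic. It remains $\delta^P$-cc in its own generic extensions.
\end{fact}

For the last statement (cf.~\cite{farah}), it suffices that $\BB^P\times\BB^P$ be $\delta^P$-cc. Given conditions $(\varphi_\alpha,\psi_\alpha)$ for $\alpha<\delta^P$, take an eligible $E$ which reflects this sequence past $\kappa=\crit(E)$. For $Y=\{\alpha<\kappa\mid\varphi_\alpha\perp\varphi_\kappa\}$ we have $\kappa\notin i_E(Y)$, since otherwise an axiom gives $\varphi_\kappa\leq\bigvee_{\alpha\in Y}\varphi_\alpha$. The same holds for the $\psi_\alpha$. So some pair with $\alpha<\kappa$ is compatible with the $\kappa$th.

We use two general theorems about grounds.

\begin{fact}[Bukovsk\'y \cite{buk}; see also \cite{ffs}]\label{fact:buk}
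Let $W$ be an inner model of $\ZFC$ and $\delta>\om$ be regular in $W$. Suppose that for each $f:\theta\to\OR$ there is $F\in W$ with $f(\xi)\in F(\xi)$ and $|F(\xi)|^W<\delta$ for all $\xi<\theta$. Then $W$ is an internally $\delta$-cc ground.
\end{fact}

\begin{fact}[Hamkins, Kirmayer, Perlmutter \cite{hkp}]\label{fact:hkp}
No class of $V$ is a nontrivial elementary embedding from one ground of $V$ to another.
\end{fact}

\begin{lem}\label{lem:grounds}
Let $x$ be a real, $\delta>\om$ be regular in $L[x]$, and $W$ be an internally $\delta$-cc ground of $L[x]$. Then a forcing $\sub\delta$ witnesses this, and $W=L[B]$ for some $B\sub\delta$.
\end{lem}
\begin{proof}
In $W$, take a complete $\delta$-cc algebra and a name $\sigma$ for $x$. Let $\CC$ be the complete subalgebra generated by the values $\|n\in\sigma\|$. Then $W[g]=L[x]$ for the induced generic $g\sub\CC$, and $|\CC|\leq(2^{<\delta})^W=\delta$. Let $B\sub\delta$ code $\CC$ and these values. Since $L[B][g]=L[x]$, every set of ordinals $Y\in W$ has a name in $L[B]$. Some condition forces over $W$ that this name equals $\check Y$, so $Y\in L[B]$.
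\end{proof}

\begin{dfn}
Let $P\ito Q$, $\Tt=\Tt_{PQ}$ and $y<\delta^Q$. Let $\alpha(y)$ be the least $\alpha$ with $y<\nu(E^\Tt_\alpha)$, or the last node of $\Tt$ if there is no such $\alpha$. Put $\pi^y_{PQ}=i^\Tt_{0\alpha(y)}$, when this map exists.
\end{dfn}

Thus $\pi^y_{PQ}$ can be computed from $P$, $Q$ and $y$, without knowing the final branch.

\begin{lem}\label{lem:node}
Let $P\ito Q$ be iterates, $b$ the branch of $\Tt_{PQ}$ leading to $Q$, and $y<\delta^Q$.
\begin{enumerate}
\item If no extender $E$ used along $b$ has $\crit(E)<y<\nu(E)$, then $\alpha(y)\in b$.
\item If $y=i_{PQ}(\xi)$, then $\alpha(y)\in b$ and $\pi^y_{PQ}$ agrees with $i_{PQ}$ on $\xi+1$.
\end{enumerate}
Hence $b$ and $i_{PQ}$ can be computed from $P$, $Q$ and any cofinal subset of $\rg(i_{PQ})\cap\delta^Q$.
\end{lem}
\begin{proof}
If no extender along $b$ has $\nu(E)>y$, then $\alpha(y)$ is the last node and there is nothing to prove. Otherwise let $E$ be the first such extender, applied at $\beta\in b$. The extenders used along $[0,\beta]$ have $\nu\leq y$, so $\beta\leq\alpha(y)$. In part 1 we have $y\leq\crit(E)<\nu(E_\beta)$, so $\beta=\alpha(y)$.

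In part 2, the later extenders along $b$ have critical points $\geq\nu(E)>y$, so $y\in\rg(i_E)$. This range omits $[\crit(E),\nu(E))$, so $y<\crit(E)$. Thus again $\beta=\alpha(y)$, and the rest of the branch moves no ordinal $\leq y$.
\end{proof}

\begin{lem}\label{lem:comp}
Work in an inner model $W$ of $\ZFC$. Let $\delta>\om$ be regular and $\PP$ be $\delta$-cc.
\begin{enumerate}
\item Suppose $\PP$ forces that $\dot M$ is a short-tree-iterable candidate with Woodin $\leq\delta$. Then there is a candidate $Q\in W$ with $\delta^Q\leq\delta$ such that $\PP$ forces $\dot M\ito Q$. In particular, taking $\PP$ atomic, any fewer than $\delta$ such candidates in $W$ have a common $Q$ above them.
\item Let $P\in W$ be an iterate with $\delta^P\leq\delta$, let $\dot A$ name a subset of $\delta$, and let $S\sub\delta$ be stationary. Then there is $Q\in W$ above $P$, with $\delta^Q\leq\delta$, such that $\dot A\cap\delta^Q$ is forced to satisfy the axioms of $\BB^Q$, and all eligible extenders of $Q$ have critical point in $S$.
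\end{enumerate}
\end{lem}
\begin{proof}
For part 1 we build a name for a padded guided tree $\Tt$ on $\dot M$, with models $M_\alpha$. Call a name \emph{decided} if $\PP$ forces it to equal a single element of $W$. Let $\zeta_\alpha$ be least such that $M_\alpha$ is forced to have height $\geq\zeta_\alpha$ but $M_\alpha|\zeta_\alpha$ is not decided. Then $M_\alpha||\zeta_\alpha$ is decided. Use the active extender of $M_\alpha|\zeta_\alpha$ if it has one, and pad otherwise. At limit stages the common part $M(\Tt)$ is decided. If it is maximal, stop with $Q=L[M(\Tt)]$. (If the tree has been padded on a tail, its last model is then already $Q$, by $1$-smallness.) We have:
\begin{equation}\label{eq:nocommon}
\text{there is no extender $F\in W$ of which $\Tt$ is forced to use an initial segment.}
\end{equation}
Indeed, each $\zeta_\alpha$ is a cardinal in the later decided levels. So the initial segment condition shows, as in ordinary comparison, that such a segment has just one possible value. But then there was no disagreement at its index.

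Suppose $\zeta_\alpha$ does not exist. A dropped model is unsound, hence not a proper segment of another model, so $M_\alpha$ is decided. If it is a set, then the main branch is forced to drop, and the first extender after the last drop is an initial segment of the extender derived from the core map of $M_\alpha$. This contradicts (\ref{eq:nocommon}). So we may stop with $Q=M_\alpha$.

For part 2 we build a guided tree $\Tt\in W$ on $P$. Call an eligible extender \emph{bad} if its critical point is outside $S$, or if some condition forces that $\dot A$ violates one of its axioms. Always use the bad extender of least index. As in any genericity iteration, eligibility ensures that the indices increase and that there are no drops. Stop when no bad extender is left or the tree is maximal. Either way, the resulting $Q$ has no bad extender.

It remains to see that both constructions stop by stage $\delta$; the regularity of $\delta$ then gives $\delta^Q\leq\delta$. Otherwise $\Tt\rest\delta$ is short, and has a branch $b$ with model $M_\delta$. If $b$ drops, the models on a tail of $b$ have size ${<\delta}$. If not, then $\delta<\delta^{M_\delta}$ by shortness, and $M_\delta|\delta^{M_\delta}$ is the direct limit of the structures $M_\alpha|\delta^{M_\alpha}$ for $\alpha\in b$, which have height $\leq\delta$.

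In $W$, take $Z\prec H_\theta$ of size ${<\delta}$ containing all the data, with $\theta$ large and $\kappa=Z\cap\delta\in S$ (in part 1 put $S=\delta$). For each generic $G$, the $\delta$-cc gives $Z[G]\cap W=Z$. So the uncollapse map $\pi$ of $Z[G]$ extends that of $Z$. The usual reflection argument \cite[Theorem 3.11]{outline} gives $\kappa\in b$, $\crit(i^\Tt_{\kappa\delta})=\kappa$, and
\[ i^\Tt_{\kappa\delta}(Y)=\pi(Y)\quad\text{for all }Y\in\pow(\kappa)\cap M(\Tt)=\pow(\kappa)\cap M_\kappa. \]
Let $E$ be the first extender used along $b$ after $\kappa$. It is an initial segment of the extender derived from this map.

In part 1, let $Y$ be the $\mu$th subset of $\kappa$ in $M(\Tt)$. Then $\pi(Y)$ is the $\pi(\mu)$th subset of $\delta$ in $M_\delta$. The ordinal $\pi(\mu)\in Z$ is independent of $G$, so there is one name $\sigma\in Z$ which gives $\pi(Y)$ for every $G$. As $\PP$ forces $\sigma\cap\kappa=Y$, the trivial condition decides ``$\xi\in\sigma$'' for all $\xi\in Z\cap\delta$, and hence by elementarity for all $\xi<\delta$. So the derived extender is independent of $G$ and lies in $W$, contrary to (\ref{eq:nocommon}).

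In part 2, $E$ is bad and $\kappa\in S$. So we can choose $G$ such that $A=\dot A_G$ violates an axiom of $E$. Then $A\not\models\bigvee\vec\varphi$, whereas $A\models\bigvee\pi(\vec\varphi)$. Since $\pi(A\cap\kappa)=A$, this contradicts the elementarity of $\pi$.
\end{proof}

\section{The direct limit model}\label{sec:limit}

Let $\Ee$ be a directed set of iterates with direct limit $N$. A \emph{basic thread} is a function $Q\mapsto i_{PQ}(\beta)$ on the tail above some $P\in\Ee$, where $\beta<\delta^P$. A \emph{thread} is a function which agrees on a tail with $Q\mapsto\tau_a^Q(h(Q))$, for some ordinal $a$ and basic thread $h$. (Undefined values are read as $\emptyset$.)

By the stability of $a$, each thread $g$ satisfies $i_{QR}(g(Q))=g(R)$ on a tail, and so determines an element of $N$. Threads are closed under definable functions. So these elements form an elementary substructure of $N$ which includes $\delta^N+1$, and whose transitive collapse is therefore $L[N|\delta^N]=N$. Write $[g]$ for the collapsed element. Then every element of $N$ is some $[g]$, and
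\begin{equation}\label{eq:los}
N\models\varphi([g_1],\dots,[g_n])\iff Q\models\varphi(g_1(Q),\dots,g_n(Q))\text{ for a tail of }Q.
\end{equation}
Here ``a tail of'' may be replaced by ``cofinally many''. For basic $h$ we have $[h]=i_{QN}(h(Q))$. For an ordinal $\xi$, let $\xi^*$ be the value of the constant thread $\xi$. The map $*$ is increasing, and $\xi\leq\xi^*\leq i_{QN}(\xi)$ for all $Q\in\Ee$. Neither $N$ nor $*$ changes if $\Ee$ is replaced by a cofinal subset.

\begin{lem}\label{lem:internal}
Let $K$ be an inner model of $\ZFC$ and $\Dd\in K$ a set of candidates. Suppose that the iterates in $\Dd$ form a directed set $\Ee$, and that each member of $\Dd$ has one of them above it. Then $N$ and $*$ are definable over $K$ from $\Dd$, by a formula independent of $K$ and $\Dd$.
\end{lem}
\begin{proof}
Order $\Dd$ by the transitive closure of $\ito$. Then $\Ee$ is cofinal and upward closed in $\Dd$, so both have the same tail filter. We claim that $h$ agrees with a basic thread on a tail iff for some $a$, and all $Q\ito R$ in some tail,
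\[ h(Q)\leq\tau_a^Q<\delta^Q\quad\text{and}\quad h(R)=\pi_{QR}^{\tau_a^R}(h(Q)). \]
From right to left, use the stability of $a$ and Lemma \ref{lem:node}. Conversely, given $\beta<\delta^P$, Fact \ref{fact:cofinal} provides an $a$ fixed by all maps of the system with $\beta\leq\tau_a^P<\delta^P$. Then $i_{PQ}(\beta)=\pi_{PQ}^{\tau_a^Q}(\beta)$ for all $Q$ above $P$. So this basic thread satisfies the condition, and belongs to $K$. Thus $K$ contains and recognizes all threads, modulo tails, and it computes their values by (\ref{eq:los}).
\end{proof}

Now fix a real $x$ and $\eta>\om$. We treat two cases together:
\begin{enumerate}
\item[(S)] $\eta$ is a limit cardinal of $L[x]$, $\Gg$ is the family of ${<\eta}$-grounds of $L[x]$, and $\Ff=\Ff_{<\eta}$;
\item[(C)] $\eta$ is regular in $L[x]$, $\Gg$ is the family of internally $\eta$-cc grounds of $L[x]$, and $\Ff=\Ff_{\leq\eta}$.
\end{enumerate}
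We assume $\Ff\neq\emptyset$, but nothing yet about cofinality or weak compactness. Cardinal successors are computed in $L[x]$.

Let $\Fh$ be the set of $Q\in\Ff$ such that $x$ satisfies the axioms of $\BB^Q$. For such $Q$ we have $Q[x]=L[x]$, so $Q\in\Gg$. In case (C), $Q$ is even externally $\eta$-cc, by Fact \ref{fact:ea}. For $W\in\Gg$, let $\Dd^W$ be the set of candidates which are short-tree-iterable in $W$ and have Woodin ${<\eta}$ in case (S), or $\leq\eta$ in case (C).

\begin{lem}\label{lem:dense}
$\Ff$ is directed. For all $W\in\Gg$ and $P\in\Ff$ there is $R\in\Fh$ above $P$ with $R\sub W$. The direct limit of $\Ff$ and its map $*$ are definable from $\eta$ over each $W\in\Gg$, by one formula.
\end{lem}
\begin{proof}
Let $\PP$ witness $W\in\Gg$. In case (C) let $\delta=\eta$, and in case (S) let $\delta<\eta$ be a successor cardinal above $|\PP|$ and $\delta^P$. Apply Lemma \ref{lem:comp}(1) in $W$ to a name for $P$, working below a condition in the generic which forces its hypothesis. Then apply part 2 of that lemma to the result and a name for $x$. This gives $R$.

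By Lemma \ref{lem:comp}(1) again, any member of $\Dd^W$ and any iterate in $\Dd^W$ have a common iterate above them in $\Dd^W$. For $W=L[x]$ this shows that $\Ff$ is directed. For general $W$ it shows that Lemma \ref{lem:internal} applies to $\Dd^W$, whose iterates are cofinal in $\Ff$.
\end{proof}

From now on $N=M_\infty$ is the direct limit of $\Ff$. Put
\[ H=L[N|\delta_\infty,*]. \]
By Lemma \ref{lem:dense}, $H\sub\bigcap\Gg$, and each $y\in H$ is uniformly defined over the members of $\Fh$, from $\eta$ and its rank in the wellorder of $H$. So some thread is constantly $y$ on $\Fh$, and we denote its value by $y^*$. Conversely, by (\ref{eq:los}),
\begin{equation}\label{eq:inH}
\text{if $X\sub\OR$ and a thread $g$ equals $X$ cofinally often, then }X=\{\xi\mid\xi^*\in[g]\}\in H.
\end{equation}

Define $\Dd^N$ in $N$ using $\eta^*$ in place of $\eta$. By (\ref{eq:los}) it contains $N$. Let $\Ff^N$ be the set of its members above $N$, which is directed and cofinal by Lemma \ref{lem:comp}. Let $N'$ be the direct limit of $\Ff^N$, and $k=i_{NN'}$. By Lemma \ref{lem:internal}, the formula of Lemma \ref{lem:dense} defines $N'$ over $N$ from $\eta^*$. Finally, $\Sigma_\infty$ assigns to each $Q\in\Ff^N$ the branch of $\Tt_{NQ}$ leading to $Q$. (In \cite{local} a cofinal subset of $\Ff^N$ is used. The proof of Claim \ref{clm:ground} shows that this gives the same model.)

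We need one more notation. Let $f:\theta\to\OR$ be the $\gamma$th set of $L[x]$. For $Q\in\Fh$ and $\xi<\theta$, let $f^Q(\xi)$ be the set of ordinals which some condition of $\BB^Q$ forces to be the value at $\xi$ of the $\gamma$th set of $L[\dot x]$. Then $f^Q$ is uniformly defined, $f(\xi)\in f^Q(\xi)$, and $f^Q(\xi)$ has ordertype ${<\delta^Q}$.

\begin{tm}\label{tm:H}
$H=M_\infty[\Sigma_\infty]$ is fully iterable, and satisfies $\ZFC+\GCH$ with least measurable $\eta$ and unique Woodin $\delta_\infty$. It is an internally $\delta_\infty$-cc ground of $L[x]$ via a forcing $\sub\delta_\infty$. In case (S), $\delta_\infty=\eta^+$. In case (C), if $\eta$ is not weakly compact in $L[x]$, then $\delta_\infty=\eta^{++}$.
\end{tm}
\begin{proof}
Call an ordinal $a$ \emph{good} if it is fixed by $k$ and by all $i_{QN}$ for $Q\in\Ff$, and $\tau_a^N$ is an ordinal ${<\delta_\infty}$. Then $a$ is fixed by $*$ and by all maps of $\Ff$. By Fact \ref{fact:cofinal}, the ordinals $\tau_a^N$ with $a$ good are cofinal in $\delta_\infty$. For good $a$ and $Q\in\Fh$, Lemma \ref{lem:node} gives
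\[ p_a^Q:=i_{QN}\rest\tau_a^Q=\pi_{QN}^{\tau_a^N}\rest\tau_a^Q, \]
so $p_a^Q$ is uniformly defined from $\eta$ and $a$.

\begin{clm}\label{clm:bounded}
Let $\beta<\delta_\infty$. Then $*\rest\beta=k\rest\beta\in N$, and ${*}\circ f\in N$ for all $f:\beta\to\OR$ in $H$. Hence $V_{\delta_\infty}^H=V_{\delta_\infty}^N$.
\end{clm}
\begin{proof}
For the first statement we may assume $\beta=\tau_a^N$ with $a$ good. Let $p\in N$ be the value of the thread given by $Q\mapsto p_a^Q$. If $\xi=[h]<\beta$ with $h$ basic, then $p_a^Q(h(Q))=\xi$ on a tail of $\Fh$, so $p(\xi)=\xi^*$. On the other hand, (\ref{eq:los}) gives $p=\pi^y_{NN'}\rest\beta$, where $y=\tau_a^{N'}=k(\beta)$. So $p=k\rest\beta$ by Lemma \ref{lem:node}.

Now ${*}\circ f=f^*\circ(*\rest\beta)\in N$. Applied to characteristic functions, this puts every bounded subset of $\delta_\infty$ from $H$ into $N$, where $\delta_\infty$ is inaccessible.
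\end{proof}

\begin{clm}\label{clm:nobranch}
Let $Q\in\Fh$. Then $i_{QN}$ is not a class of $L[x]$. So $\Tt_{QN}$ is maximal, and there is no cofinal $C\sub\delta_\infty$ in $L[x]$ such that $\alpha(y)$ is on its correct branch for all $y\in C$.
\end{clm}
\begin{proof}
Suppose $i_{QN}$ is a class of $L[x]$. Take an ultrapower of $Q$ by a measure on its sequence, and let $R\in\Fh$ be above that. Then $\rg(i_{QN})\cap\delta_\infty$ is a cofinal subset of $\rg(i_{RN})\cap\delta_\infty$, so $i_{RN}$ is a class of $L[x]$ by Lemma \ref{lem:node}. Hence so is $i_{QR}=i_{RN}^{-1}\circ i_{QN}$, contrary to Fact \ref{fact:hkp}.
\end{proof}

\begin{clm}\label{clm:range}
Let $A\sub\delta_\infty$ be in $H$. For all $Q$ in a tail of $\Fh$, we have $A\cap y\in\rg(i_{QN})$ for cofinally many $y<\delta_\infty$.
\end{clm}
\begin{proof}
Let $Q$ be in a tail on which $\eta$ and the ordinal parameter defining $A$ are stable. Let $a$ be good and $y=\tau_a^N$. The sets $B^R=\{\xi<\tau_a^R\mid p_a^R(\xi)\in A\}$ are uniformly defined from these parameters and $a$. So $i_{QR}(B^Q)=B^R$ for all $R\in\Fh$ above $Q$. Every ordinal below $y$ is some $p_a^R(\xi)$ with $R$ of this kind, and so $i_{QN}(B^Q)=A\cap y$.
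\end{proof}

\begin{clm}\label{clm:woodin}
$\delta_\infty$ is Woodin in $H$.
\end{clm}
\begin{proof}
First we show that it is regular. Suppose $f:\lambda\to\delta_\infty$ is cofinal, with $f\in H$ and $\lambda<\delta_\infty$. Let $A$ code its graph by G\"odel pairing. Take $Q$ as in Claim \ref{clm:range} with $\lambda\in\rg(i)$, where $i=i_{QN}$. Put $C=f[\lambda\cap\rg(i)]$. By Lemma \ref{lem:node}, $C\in L[x]$. As $\rg(i)$ is elementary in $N$ and contains cofinally many sets $A\cap y$, we have $C\sub\rg(i)$. For the same reason $C$ is cofinal: for $z\in\rg(i)\cap\delta_\infty$, the least pair $(u,f(u))$ with $f(u)>z$ belongs to $\rg(i)$. This contradicts Lemma \ref{lem:node}(2) and Claim \ref{clm:nobranch}.

Now suppose that $A\sub\delta_\infty$ is in $H$, and that for each $\kappa<\delta_\infty$ there is a least $g(\kappa)\in(\kappa,\delta_\infty)$ such that $\kappa$ is not $g(\kappa)$-$A$-strong in $H$. By regularity, the set $C$ of closure points $y<\delta_\infty$ of $g$ with $|V_y|^N=y$ is cofinal. Take $Q$ as in Claim \ref{clm:range}, and let $E$ be used along the correct branch of $\Tt_{QN}$, with $\kappa=\crit(E)$.

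Choose $z>\nu(E)$ and $B$ with $i_{QN}(B)=A\cap z$. The image of $B$ just before $E$ is applied agrees with $A$ below $\kappa$, and its image just afterwards agrees with $A$ below $\nu(E)$. Thus
\[ i_E(A\cap\kappa)\cap\nu(E)=A\cap\nu(E). \]
Suppose $\kappa<y<\nu(E)$ with $y\in C$. For a large enough $N$-cardinal $\lambda<y$, the extender $E\rest\lambda$ belongs to $N$ by the initial segment condition, and it witnesses that $\kappa$ is $g(\kappa)$-$A$-strong. This is impossible. So Lemma \ref{lem:node}(1) applies to every $y\in C$, contradicting Claim \ref{clm:nobranch}.
\end{proof}

\begin{clm}\label{clm:ground}
$H$ is an internally $\delta_\infty$-cc ground of $L[x]$ via a forcing $\sub\delta_\infty$. It equals $N[\Sigma_\infty]$, satisfies $\GCH$, and has no other Woodin cardinal.
\end{clm}
\begin{proof}
Given $f:\theta\to\OR$ in $L[x]$, let $f^N\in N$ be the value of the thread given by $Q\mapsto f^Q$. Put $F(\xi)=\{\zeta\mid\zeta^*\in f^N(\xi^*)\}$. Then $F\in H$, and by (\ref{eq:los}), $F(\xi)$ contains $f(\xi)$ and has ordertype ${<\delta_\infty}$. So Fact \ref{fact:buk} applies. In particular $\delta_\infty$ is regular in $L[x]$, and Lemma \ref{lem:grounds} gives the small forcing and a set $B\sub\delta_\infty$ with $H=L[B]$. Hence $\GCH$ holds in $H$ from $\delta_\infty$ on, and there are no measurables above $\delta_\infty$. Below $\delta_\infty$, use Claim \ref{clm:bounded}.

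Since $B=\{\xi<\delta_\infty\mid k(\xi)\in B^*\}$, we have $H=N[k\rest\delta_\infty]$. By Lemma \ref{lem:node}, $k\rest\delta_\infty$ determines $i_{QN'}$ for each $Q\in\Ff^N$. So it determines $i_{NQ}=i_{QN'}^{-1}\circ k$, and hence $\Sigma_\infty$. Conversely, $\Sigma_\infty$ gives all the maps $i_{NR}$. By the same lemma these give all the maps $i_{QR}$ of $\Ff^N$, and so the direct limit map $k$.
\end{proof}

\begin{clm}
$H$ is fully iterable, by the strategy of $N$.
\end{clm}
\begin{proof}
Take a stack of trees on $N$ which follows its strategy, and apply the same extenders to $H$. The two models have the same $V_{\delta_\infty}$, with $\delta_\infty$ inaccessible in both, and all extenders of $N$ are indexed below $\delta_\infty$. So corresponding iterates coincide after a drop. At a non-dropping node, with maps $i$ on $N$ and $i^+$ on $H$, the iterates agree below $i(\delta_\infty)$, and the maps agree on $V_{\delta_\infty}^N$. Each ordinal of the iterate of $H$ has the form $i^+(f)(u)$, where $f:\beta\to\OR$ is in $H$, $\beta<\delta_\infty$ and $u<i(\beta)$.

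Now $i^+(f)(u)<i^+(g)(v)$ iff $(u,v)\in i(\{(\xi,\zeta)\mid f(\xi)<g(\zeta)\})$. The set on the right does not change when $f,g$ are replaced by ${*}\circ f,{*}\circ g$, which lie in $N$. Therefore
\[ i^+(f)(u)\mapsto i({*}\circ f)(u) \]
is an order-preserving map into the ordinals, and the iterate of $H$ is wellfounded. By elementarity $i^+(\Sigma_\infty)$ chooses wellfounded branches, so it is also a fragment of the correct strategy.
\end{proof}

\begin{clm}
$\eta$ is the least measurable of $H$. In case (S), $\delta_\infty=\eta^+$, and in case (C), $\delta_\infty\in\{\eta^+,\eta^{++}\}$.
\end{clm}
\begin{proof}
Iteration maps on $Q$ fix every ordinal below its least measurable $\mu^Q$. So $\mu^N=\sup_{Q\in\Ff}\mu^Q$, and linear iterations show that this supremum is $\eta$. Thus $\delta_\infty$ is a regular cardinal of $L[x]$ above $\eta$.

Let $y\in\rg(i_{PN})\cap\delta_\infty$ with $P\in\Ff$. Every ordinal below $y$ is $\pi^y_{QN}(\xi)$ for some $Q\in\Ff$ above $P$ and $\xi<\delta^Q$. This enumeration belongs to $L[x]$, where there are at most $\eta$ such $Q$ in case (S), and at most $\eta^+$ in case (C).
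\end{proof}

\begin{clm}
In case (C), if $\eta$ is not weakly compact in $L[x]$, then $\delta_\infty\neq\eta^+$.
\end{clm}
\begin{proof}
In $L[x]$, choose a stationary $S\sub\eta$ such that $S\cap\gamma$ is nonstationary for all uncountable regular $\gamma<\eta$. If $\eta=\mu^+$, take the interval $(\mu,\eta)$. If $\eta$ is inaccessible but not Mahlo, take a club of singular cardinals. If $\eta$ is the least Mahlo, take the regular cardinals. In general $S$ exists by Jensen's theorem \cite{jensen}, relativized to $x$, that regular cardinals which are not weakly compact have non-reflecting stationary sets.

Lemma \ref{lem:comp}(2) gives $P\in\Fh$ whose eligible extenders all have critical point in $S$. These critical points form a stationary subset of $\delta^P$ in $P$. By the chain condition, $\delta^P$ is regular and $S\cap\delta^P$ is stationary in $P[x]=L[x]$. So $\delta^P=\eta$, and every $Q\in\Ff$ above $P$ has $i_{PQ}(\eta)=\delta^Q=\eta$.

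For such $Q$, let $\rho^Q$ be the least ordinal such that $\BB^Q$ forces: if $\dot x$ codes a wellorder, then its ordertype is ${<\rho^Q}$. This definition has no parameters, and $\rho^Q<\eta^+$ by the chain condition. Suppose that $\delta_\infty=\eta^+$. Choose a good $a$ with $y=\tau_a^N>\rho^P$, and $A\sub\eta$ in $L[x]$ coding a wellorder of type $y$. Use Lemma \ref{lem:comp}(2) to make $A$ generic over some $Q\in\Ff$ above $P$, and take $R\in\Fh$ above $Q$. Then $\rho^R\geq\rho^Q>y$. But $y$ is uniformly defined over $\Fh$ from $\eta$ and $a$, so
\[ \rho^R=i_{PR}(\rho^P)<i_{PR}(y)=y, \]
a contradiction.
\end{proof}

This completes the proof of Theorem \ref{tm:H}.
\end{proof}

\section{Identifying the local mantles}

We keep the notation of \S\ref{sec:limit}.

\begin{tm}\label{tm:mantle}
In case (C), and in case (S) if $\eta$ has uncountable cofinality in $L[x]$, we have $\bigcap\Gg=H$.
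\end{tm}
\begin{proof}
We know that $H\sub\bigcap\Gg$. For the converse it suffices to treat sets of ordinals. Indeed, an $\in$-minimal counterexample is a subset of $H$, and its preimage under a suitable enumeration in $H$ is a set of ordinals in $\bigcap\Gg$ but not in $H$. So suppose that $X\in\bigcap\Gg$ is a set of ordinals and $X\notin H$. Say $X$ is the $\gamma$th set of $L[x]$.

For $Q\in\Ff$, let $\Xx^Q$ consist of those $Y\in Q$ which some condition of $\BB^Q$ forces to be the $\gamma$th set of $L[\dot x]$. Let $e^Q:\beta^Q\to\Xx^Q$ enumerate it in the order of $Q$. By the chain condition, $\beta^Q<\delta^Q$. If $Q\in\Fh$, then $X\in Q$, and so $X\in\Xx^Q$. Fix $P_0\in\Fh$ above which $\gamma$ is stable. For $P_0\ito Q\ito R$ in $\Ff$, Lemma \ref{lem:node} gives
\begin{equation}\label{eq:action}
i_{QR}\rest\Xx^Q=e^R\circ\pi_{QR}^{\beta^R}\circ(e^Q)^{-1}.
\end{equation}
Thus any inner model containing $Q$ and $R$ computes this restriction, uniformly from $\gamma$. If $Q\in\Fh$ is above $P_0$, then $R\mapsto i_{QR}(X)$ is a thread. So by (\ref{eq:inH}),
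\begin{equation}\label{eq:moved}
i_{QR}(X)\neq X\text{ for all $R$ in a tail of }\Ff.
\end{equation}

\setcounter{clm}{0}
\begin{clm}
There is a chain $P_0\ito P_1\ito\cdots$ of members of $\Fh$, lying in $L[x]$, such that $i_{P_nP_{n+1}}(X)\neq X$ for all $n$, and the class
\[ T=\{(a,\xi)\in\OR^2\mid\xi\in\tau_a^{P_n}\text{ for all large }n\} \]
is defined over all $P_m$ by one formula with the same ordinal parameters. In case (S), also $\lambda=\sup_n\delta^{P_n}<\eta$.
\end{clm}
\begin{proof}
In case (C), given $P_n$, work in $P_n$ and use (\ref{eq:action}). Let $P_{n+1}$ be the least $R\in\Dd^{P_n}$ above $P_n$ such that:
\begin{enumerate}[label=--]
\item $\BB^{P_n}$ forces that $\dot x$ satisfies the axioms of $\BB^R$;
\item $i_{P_nR}$ moves each $Y\in\Xx^{P_n}$ which is moved by $i_{P_nQ}$ for a tail of $Q\in\Dd^{P_n}$.
\end{enumerate}
There are fewer than $\eta$ such $Y$, so $R$ exists by the two parts of Lemma \ref{lem:comp}. Then $P_{n+1}\in\Fh$. By (\ref{eq:moved}) and Lemma \ref{lem:dense}, $X$ is one of the sets moved. The step from $P_n$ to $P_{n+1}$ is given by one formula in $\gamma$ and $\eta$. So each $P_m$ defines $\langle P_n\mid n\geq m\rangle$, and hence $T$, in the same way.

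In case (S), work in $L[x]$. Given $P_n$, put $\lambda_n=(\delta^{P_n})^+$. At most $\lambda_n$ members of $\Ff_{<\lambda_n}$ are above $P_0$. By Lemmas \ref{lem:comp} and \ref{lem:dense} and line (\ref{eq:moved}), we can choose $P_{n+1}\in\Fh$ above all of them, with $i_{P_nP_{n+1}}(X)\neq X$. This is a recursion in $L[x]$, by (\ref{eq:action}). Linear iterations show that $\delta^{P_{n+1}}\geq\lambda_n$. So $\lambda$ is a limit cardinal of $L[x]$, and the chain is cofinal in $\Ff_{<\lambda}$. Since $\eta$ has uncountable cofinality, $\lambda<\eta$.

By stability, the truth value of ``$\xi\in\tau_a^Q$'' is constant on a tail of $\Ff_{<\lambda}$. By Lemma \ref{lem:dense} and its proof, applied at $\lambda$, each $P_m$ computes this value as the eventual value on its own set of short-tree-iterable candidates with Woodin ${<\lambda}$. This defines $T$ from $\lambda$.
\end{proof}

\begin{clm}
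$L[T]\in\Gg$.
\end{clm}
\begin{proof}
Let $\delta=\eta$ in case (C) and $\delta=\lambda^+$ in case (S). Given $f:\theta\to\OR$ in $L[x]$, put
\[ F(\xi)=\{\zeta\mid\zeta\in f^{P_n}(\xi)\text{ for all large }n\}. \]
The functions $f^{P_n}$ are uniformly defined, so $F$ is coded by a section of $T$, and $F\in L[T]$. Also $f(\xi)\in F(\xi)$. In $L[x]$, the set $F(\xi)$ is covered by countably many sets of size ${<\delta}$, so it has ordertype ${<\delta}$. By Fact \ref{fact:buk}, $L[T]$ is an internally $\delta$-cc ground of $L[x]$. In case (S) it is then a ${<\eta}$-ground, by Lemma \ref{lem:grounds}.
\end{proof}

So $X\in L[T]$. Adding its rank in the wellorder of $L[T]$ to the parameters defining $T$, we see that $X$ is uniformly defined over the $P_n$. These finitely many ordinals are stable on a tail of the chain. Hence $i_{P_nP_{n+1}}(X)=X$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:small}]
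By Lemma \ref{lem:dense} and Theorems \ref{tm:H} and \ref{tm:mantle}, only the equation with $\HOD^{L(\RR^+)}$ remains. By homogeneity this model is independent of $G$, so we may take $G$ generic over $V$ and work in $V[G]$.

The collapse absorbs forcing of size ${<\eta}$. So for each ${<\eta}$-ground $W$ of $L[x]$, the model $L(\RR^+)$ is also the one obtained from some $W$-generic for $\Coll(\om,{<\eta})$. By homogeneity, $\HOD^{L(\RR^+)}\sub W$. Hence $\HOD^{L(\RR^+)}\sub\Mm_\eta^{L[x]}=H$.

Conversely, let $z\in\RR^+=\RR\cap L(\RR^+)$ with $x\leq_T z$. Then $\eta$ is a limit cardinal of $L[z]$, and $L[x]$ is a ${<\eta}$-ground of $L[z]$. Apply Lemma \ref{lem:dense} to $z$; it needs no assumption on cofinality. Its formula defines the same classes over $L[z]$ as over $L[x]$, namely $N$ and $*$. So $L(\RR^+)$ defines $N$ and $*$ from $\eta$, as the values of this formula on a cone. Thus $H\sub\HOD^{L(\RR^+)}$.
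\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:cc}]
Members of $\Fh$ are externally $\eta$-cc grounds, and these are internally $\eta$-cc. By Lemma \ref{lem:dense}, every internally $\eta$-cc ground includes a member of $\Fh$. So the three families have the same intersection. Now apply Theorems \ref{tm:H} and \ref{tm:mantle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:coarse}]
Let $\Omega$ be Woodin with a measurable above it. Then $M_1^\#$ exists and is $(\om_1+1)$-iterable. Since $V_\Omega$ is closed under sharps, the Q-structure strategy witnesses that $M_1^\#$ is fully iterable in $V_\Omega$. Let $x\geq_T M_1^\#$. Then $\delta^{M_1}<\om_1^{L[x]}$, so all the systems above are nonempty. As $L_\Omega[x]\prec L[x]$, we may argue inside $V_\Omega$.

Parts 1 and 2 follow from Theorems \ref{tm:small} and \ref{tm:cc}. In part 3, Lemma \ref{lem:grounds} provides $B$ and the forcing for $W$. Lemma \ref{lem:dense} provides $R\in\Fh$ with $R\sub W$. Let $A\sub\eta$ code $R|\delta^R$. Then $L[A]=R$ is an externally $\eta$-cc ground via $\BB^R$, which has size $\leq\eta$.
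\end{proof}

\begin{rem}
The hypothesis on weak compactness in Theorem \ref{tm:cc} is needed only for the value of $\delta_\infty$, and there it cannot be dropped. Suppose $\eta$ is weakly compact in $L[x]$. The statement ``$\eta$ is Woodin in $L[Q|\eta]$'' is $\Pi^1_1$, and by $1$-smallness it cannot reflect when $\eta=\delta^Q$. So $\Ff_{\leq\eta}=\Ff_{<\eta}$, and $\delta_\infty=\eta^+$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{buk} L.~Bukovsk\'y. Characterization of generic extensions of models of set theory. \emph{Fund. Math.} 83 (1973).

\bibitem{farah} I.~Farah. The extender algebra and $\Sigma^2_1$-absoluteness. arXiv:1005.4193.

\bibitem{ffs} S.-D.~Friedman, S.~Fuchino and H.~Sakai. On the set-generic multiverse. In \emph{Sets and Computations}, World Scientific, 2017.

\bibitem{stgeol} G.~Fuchs, J.~D.~Hamkins and J.~Reitz. Set-theoretic geology. \emph{Ann. Pure Appl. Logic} 166 (2015).

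\bibitem{vm0} G.~Fuchs and R.~Schindler. Inner model theoretic geology. \emph{J. Symb. Log.} 81 (2016).

\bibitem{hkp} J.~D.~Hamkins, G.~Kirmayer and N.~L.~Perlmutter. Generalizations of the Kunen inconsistency. \emph{Ann. Pure Appl. Logic} 163 (2012). arXiv:1106.1951.

\bibitem{jensen} R.~B.~Jensen. The fine structure of the constructible hierarchy. \emph{Ann. Math. Logic} 4 (1972).

\bibitem{trees} D.~A.~Martin and J.~R.~Steel. Iteration trees. \emph{J. Amer. Math. Soc.} 7 (1994).

\bibitem{vm1} G.~Sargsyan and R.~Schindler. Varsovian models I. \emph{J. Symb. Log.} 83 (2018).

\bibitem{vm2} G.~Sargsyan, R.~Schindler and F.~Schlutzenberg. Varsovian models II. arXiv:2110.12051.

\bibitem{choice} F.~Schlutzenberg. Choice principles in local mantles. arXiv:2006.01119.

\bibitem{fullnorm} F.~Schlutzenberg. Full normalization for transfinite stacks. arXiv:2102.03359.

\bibitem{local} F.~Schlutzenberg. Local mantles of $L[x]$. arXiv:2103.12925.

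\bibitem{outline} J.~R.~Steel. An outline of inner model theory. In \emph{Handbook of Set Theory}, Springer, 2010.

\bibitem{hod} J.~R.~Steel and W.~H.~Woodin. HOD as a core model. In \emph{Ordinal Definability and Recursion Theory: The Cabal Seminar, Volume III}, Cambridge University Press, 2016.

\bibitem{ddg} T.~Usuba. The downward directed grounds hypothesis and very large cardinals. arXiv:1707.05132.

\bibitem{extendible} T.~Usuba. Extendible cardinals and the mantle. arXiv:1803.03944.

\end{thebibliography}

\end{document}
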